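\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Optimizing along 2-joins with weighted marker paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotignon and Vu\v{s}kovi\'c showed how to find a maximum weighted clique and a maximum weighted stable set combinatorially, in time $O(n^6)$, in two classes of graphs. One consists of the Berge graphs with no balanced skew partition, no homogeneous pair and no connected non-path 2-join in the complement. The other consists of the even-hole-free graphs with no star cutset. They also colored the graphs of the first class, and their complements, in time $O(n^7)$.

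We give a short proof of these results. Its main point is that the usual marker path of a 2-join can be weighted so as to encode the stable sets of the side it replaces, up to an additive constant. One recursion then solves both problems in both classes, and it never leaves the class.
\end{abstract}

\section{Introduction}

Our graphs are finite, without loops or multiple edges, and $n$ and $m$ count the vertices and edges of the graph at hand. A \emph{path} always means an induced path, and a \emph{hole} is an induced cycle on four or more vertices. An \emph{antipath} or \emph{antihole} is a path or hole of the complement, where its length is measured. A graph is \emph{Berge} when all its holes and antiholes have even length, and \emph{even-hole-free} when all its holes have odd length. By the Strong Perfect Graph Theorem~\cite{CRST}, Berge graphs are \emph{perfect}: in every induced subgraph, the chromatic number equals the size of a largest clique. The other notions mentioned in this introduction are defined in Sections~\ref{s:dec} and~\ref{s:blocks}.

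\subsection{Optimization along 2-joins}

Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS} solved the clique, stable set and coloring problems for perfect graphs with the ellipsoid method. Ahmadi, Kothari and Tang~\cite{AKT} recently gave a polynomial algorithm based on counting walks, which can be viewed as an approximate solution of a semidefinite program. A different line of work asks what can be computed directly from decomposition theorems.

Trotignon and Vu\v{s}kovi\'c~\cite{TV} did this for the two classes in the abstract. To decompose a graph along a 2-join, one normally replaces a side by a \emph{marker path}, and this operation preserves both classes. For stable sets, however, they replace the side by a claw or by a six-vertex gadget, which does not preserve the classes. Much of their proof deals with the consequences. They find \emph{extreme} 2-joins that do not cut earlier markers, build a decomposition tree with paths, rebuild it with gadgets, and then optimize over basic graphs into which gadgets have been inserted.

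The closest later work is that of Chudnovsky, Trotignon, Trunck and Vu\v{s}kovi\'c~\cite{CTTV}. It simplifies the Berge case, extends it to all Berge graphs with no balanced skew partition, and computes stable sets in time $O(n^5)$. It needs trigraphs and a decomposition theorem for them, and it still has one kind of block for staying in the class and another for stable sets. For even-hole-free graphs with no star cutset, Le~\cite{Le} proved that the rank-width is bounded, which gives another route to polynomial algorithms.

\subsection{Our results}

We prove the main results of~\cite{TV}, namely its Theorems~9.1 and~9.2, for the same classes and with the same running times. They are Theorems~\ref{t:main} and~\ref{t:color} below. We do not treat the larger class of~\cite{CTTV}.

As far as stable sets are concerned, a side of a 2-join is described by four numbers. A marker path cannot always reproduce them, but only their differences affect the choice made on the other side. Lemma~\ref{l:stable} shows that the marker path does reproduce the differences. The blocks that preserve the class are therefore also the blocks on which we optimize, and any non-path 2-join may be used. No extreme 2-joins, trigraphs, records of earlier markers or extensions of basic graphs are needed.

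We start from the same two decomposition theorems as~\cite{TV}. Apart from these we quote a criterion for balanced skew partitions, a 2-join detection algorithm, the perfection of Berge graphs, and classical algorithms for flows, matchings and line graphs. Everything else is proved here.

Several ideas are borrowed. Lemmas~\ref{l:join}, \ref{l:class}, \ref{l:clique} and~\ref{l:ineq} are versions of lemmas of~\cite{TV}, and the proofs of Lemmas~\ref{l:join} and~\ref{l:ineq} follow the ones given there. We take from~\cite{CTTV} the scheme of making the repeated recursive calls on the smaller side, and the use of Theorem~\ref{t:onepair} to transfer skew partitions. Reductions that shift the optimum by a constant are common. Examples are the gem block of~\cite{TV}, the rules for vertices of degree two in~\cite{HXC}, and the gadgets, some of them paths, that replace bipartite pieces in~\cite{CFHW}. What is new here is that the marker path of a 2-join can itself serve as such a gadget.

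\subsection{Outline of the paper}

Section~\ref{s:dec} states the results that we quote. Section~\ref{s:blocks} shows that blocks stay in the class and are smaller in a suitable sense. Sections~\ref{s:clique} and~\ref{s:stable} put weights on the marker path, for cliques and for stable sets. Section~\ref{s:basic} deals with basic graphs, and Section~\ref{s:algo} gives the algorithms.

\section{Decomposition theorems}\label{s:dec}

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{star cutset} of $G$ is a set $S$ such that $G\sm S$ is disconnected and some vertex of $S$, its \emph{center}, is adjacent to all the others.

A \emph{skew partition} is a partition $(L,R,Y,Z)$ of $V(G)$ into non-empty sets with $L$ anticomplete to $R$ and $Y$ complete to $Z$. A pair $(U,W)$ of disjoint sets is \emph{balanced} if no odd path of length at least~3 has its ends in $W$ and its interior in $U$, and no odd antipath of length at least~3 has its ends in $U$ and its interior in $W$. This depends only on $G[U\cup W]$, and it is inherited by subsets of $U$ and $W$. The skew partition is \emph{balanced} if $(L\cup R,Y\cup Z)$ is. A graph has a balanced skew partition if and only if its complement has one.

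A \emph{homogeneous pair} is a partition $(A,B,C,D,E,F)$ of $V(G)$, in which only $E$ may be empty, with the following properties. Each vertex of $A$ has a neighbor and a non-neighbor in $B$, and each vertex of $B$ has both in $A$. The set $A$ is complete to $C\cup F$ and anticomplete to $D\cup E$. The set $B$ is complete to $D\cup F$ and anticomplete to $C\cup E$.

A \emph{2-join}~\cite{CC} is a partition of $V(G)$ into two \emph{sides} $X_1,X_2$, each with at least three vertices, of the following form. Each $X_i$ is partitioned into $A_i,B_i,C_i$, with $A_i$ and $B_i$ non-empty. The set $A_1$ is complete to $A_2$, the set $B_1$ is complete to $B_2$, and no other edge joins the sides. A \emph{link} of $X_i$ is a path from $A_i$ to $B_i$ with interior in $C_i$. The 2-join is \emph{connected} if both sides have a link, and \emph{non-path} if neither side is the vertex set of a link. (In~\cite{TV} a side may not be a link of length~2, which makes no difference for non-path 2-joins.)

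\begin{theorem}[Charbit, Habib, Trotignon and Vu\v{s}kovi\'c {\cite[Theorem 4.1]{CHTV}}]\label{t:detect}
In time $O(n^2m)$ one can find a non-path 2-join of a connected graph or decide that it has none.
\end{theorem}

\subsection{Even-hole-free graphs}

Let $\cE$ be the class of even-hole-free graphs with no star cutset. We use their decomposition theorem in the form given in~\cite[Theorem 2.1]{TV}.

\begin{theorem}[da Silva and Vu\v{s}kovi\'c \cite{dSV}]\label{t:ehf}
A graph in $\cE$ has a connected non-path 2-join, or becomes the line graph of a tree when at most two vertices are deleted.
\end{theorem}

\subsection{Berge graphs}

Let $\cB$ be the class of Berge graphs that have no balanced skew partition and no homogeneous pair, and whose complement has no connected non-path 2-join.

A \emph{path-double split graph} is built as follows, for integers $h,l\ge2$. Take $h$ disjoint and pairwise anticomplete odd paths, the $i$th with ends $a_i,b_i$. Add vertices $c_1,d_1,\dots,c_l,d_l$, pairwise adjacent except for the pairs $c_jd_j$. For all $i$ and $j$, add a perfect matching between $\{a_i,b_i\}$ and $\{c_j,d_j\}$.

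\begin{theorem}[Trotignon {\cite[Theorem 3.1]{T}}]\label{t:berge}
Let $G$ be a Berge graph with no balanced skew partition and no homogeneous pair. Then one of $G,\overline G$ has a connected non-path 2-join, or is bipartite, or is a line graph, or is a path-double split graph, or has two cliques that cover all its vertices of degree other than~$2$.
\end{theorem}

This is slightly weaker than the original statement. The last outcome includes the path-cobipartite graphs of~\cite{T}, and a homogeneous 2-join of $G$ or $\overline G$, as defined there, is in particular a homogeneous pair of $G$.

\begin{theorem}[Chudnovsky, Robertson, Seymour and Thomas {\cite[4.5]{CRST}}; see also {\cite[2.8]{CTTV}}]\label{t:onepair}
If a Berge graph has a skew partition $(L,R,Y,Z)$ such that $(L,Y)$ is balanced, then it has a balanced skew partition.
\end{theorem}

\subsection{A common statement}

Call $G$ \emph{basic} if one of $G,\overline G$ satisfies one of the following:
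\begin{itemize}
\item[(B1)] it is bipartite;
\item[(B2)] it becomes a line graph when at most two vertices are deleted;
\item[(B3)] for some integer $\theta$, its vertices of degree at most $\theta$ induce a graph of maximum degree at most~2, and its other vertices are covered by two cliques.
\end{itemize}

\begin{lemma}\label{l:dec}
Every graph in $\cB\cup\cE$ is basic or has a non-path 2-join.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:ehf} or~\ref{t:berge}. The last outcome of Theorem~\ref{t:berge} gives (B3) with $\theta=2$. In a path-double split graph, the vertices of the $h$ paths have degree at most $l+1$, while $c_j$ and $d_j$ have degree $h+2l-2>l+1$. So (B3) holds with $\theta=l+1$.
\end{proof}

\section{Blocks of decomposition}\label{s:blocks}

\subsection{Star cutsets and 2-joins}

The first lemma is essentially an observation of Zambelli; see~\cite[Lemma 4.3]{T}.

\begin{lemma}\label{l:star}
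Let $G$ have at least five vertices, an edge and a star cutset. Then $G$ has a skew partition. If $G$ is Berge, it has a balanced skew partition.
\end{lemma}

\begin{proof}
There is a star cutset $S$ with $|S|\ge2$. Indeed, if $G$ is disconnected, take two adjacent vertices of a largest component. If $G$ is connected and $\{x\}$ is a cutset, take $x$ and a neighbor of $x$ in a largest component of $G\sm x$. In both cases $G\sm S$ is disconnected because $n\ge5$.

Let $Y$ consist of a center of $S$. We obtain a skew partition $(L,R,Y,S\sm Y)$. The pair $(L,Y)$ is balanced because $|Y|=1$, so Theorem~\ref{t:onepair} applies if $G$ is Berge.
\end{proof}

\begin{lemma}\label{l:join}
Let $(X_1,X_2)$ be a 2-join of a graph $G$ with no star cutset. For $i=1,2$:
\begin{enumerate}
\item every component of $G[X_i]$ meets $A_i$ and $B_i$, so $X_i$ has a link;
\item no vertex of $A_i$ is complete to $B_i$, and no vertex of $B_i$ is complete to $A_i$.
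\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a component $K$ of $G[X_1]$ misses $B_1$. Then $K\subseteq A_1$, since otherwise $A_1$ and a vertex of $A_2$ form a star cutset separating $K\sm A_1$ from $B_1$. For each $v\in A_1$ we have $K=\{v\}$, since otherwise $A_2\cup\{v\}$ is a star cutset separating $K\sm\{v\}$ from $B_1$. So $K=A_1$ is a single vertex. Any other component misses $A_1$, so by symmetry it equals $B_1$ and is a single vertex. This contradicts $|X_1|\ge3$.

(ii) Suppose that $v\in A_1$ is complete to $B_1$. Then $A_1\cup C_1=\{v\}$, since otherwise $A_2\cup B_1\cup\{v\}$ is a star cutset separating the rest of $A_1\cup C_1$ from $B_2$. Now the vertices of $B_1$ are complete to $A_1$, so $|B_1|=1$ by symmetry. Again this contradicts $|X_1|\ge3$.
\end{proof}

\emph{From here to the end of Section~\ref{s:stable}, $G$ is a graph in $\cB\cup\cE$ and $(X_1,X_2)$ is a non-path 2-join of $G$.} By Lemma~\ref{l:star}, $G$ has no star cutset, so Lemma~\ref{l:join} applies. A link of $X_1$ and a link of $X_2$ together form a hole, and all holes of $G$ have the same parity. Hence all links of one side have the same parity.

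Let $k=3$ if the links of $X_1$ are odd and $k=4$ if they are even. The \emph{block} $G_2$ consists of $G[X_2]$ and a new \emph{marker path} $P=p_0p_1\cdots p_k$. The vertex $p_0$ is complete to $A_2$, the vertex $p_k$ is complete to $B_2$, and no other edge joins $P$ to $X_2$. The block $G_1$ is defined in the same way with the sides exchanged.

\subsection{The blocks stay in the class}

One lemma takes care of both star cutsets and balanced skew partitions.

\begin{lemma}\label{l:skew}
If $G_2$ has a skew partition $(L,R,Y,Z)$, then $G$ has a skew partition $(L',R',Y',Z')$ with $L'\subseteq(L\cup R)\cap X_2$ and $Y'\subseteq(Y\cup Z)\cap X_2$.
\end{lemma}

\begin{proof}
Let $S=Y\cup Z$. The graph $G_2[S]$ has diameter at most~2, while $p_0$ and $p_k$ are at distance at least~3 in $G_2$. By symmetry we may assume that $p_k\notin S$ and $p_0\notin Y$.

If $S$ were a subpath of $P$, then $G_2\sm S$ would be connected, because $X_2\cup\{p_k\}$ is connected by Lemma~\ref{l:join}(i). So $S$ meets $X_2$, and the bound on the diameter shows that $S\cap V(P)$ is $\emptyset$, $\{p_0\}$ or $\{p_0,p_1\}$. In the last case $p_0$ is the only neighbor of $p_1$ in $S$, which forces $p_1\in Y$ and $Z=\{p_0\}$. In every case $Y'=Y\cap X_2$ is non-empty. Let $Z'$ be $Z$, with $p_0$ replaced by $A_1$ if $p_0\in Z$. Then $Y'$ is complete to $Z'$ in $G$.

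The path $P\sm S$ lies in one component of $G_2\sm S$. Let $L'$ be the vertex set of another. Then $L'\subseteq X_2\sm B_2$, and $L'$ can meet $A_2$ only if $p_0\in Z$. So all neighbors in $G$ of the set $L'$ lie in $Y'\cup Z'$. Let $R'$ consist of the remaining vertices of $G$. It contains $B_1$, so it is non-empty.
\end{proof}

\begin{lemma}\label{l:class}
If $G\in\cE$, both blocks are in $\cE$. If $G\in\cB$, both blocks are in $\cB$.
\end{lemma}

\begin{proof}
It is enough to consider $G_2$. By Lemma~\ref{l:join}(ii) there are non-adjacent vertices in $A_1$ and $B_1$, so deleting the interior of $P$ from $G_2$ leaves a graph isomorphic to an induced subgraph of $G$. A hole of $G_2$ that meets the interior of $P$ consists of $P$ and a link of $X_2$. Replacing $P$ by a link of $X_1$ gives a hole of $G$ of the same parity. An odd antihole is either a hole of length~5 or has no vertex of degree at most~2, and then it avoids the interior of $P$. So $G_2$ is even-hole-free if $G$ is, and Berge if $G$ is.

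Let $G\in\cE$. If $G_2$ has a star cutset, then Lemmas~\ref{l:star} and~\ref{l:skew} give a skew partition $(L',R',Y',Z')$ of $G$. Since $G$ has no hole of length~4, one of $Y',Z'$ is a clique. Then $Y'\cup Z'$ is a star cutset of $G$, a contradiction. So $G_2\in\cE$.

Now let $G\in\cB$. Three properties remain to be checked.

\medskip\noindent(1) \emph{$G_2$ has no balanced skew partition.}

If it has one, apply Lemma~\ref{l:skew} to it. The pair $(L',Y')$ is balanced in $G_2$ and lies in $X_2$, so it is balanced in $G$. By Theorem~\ref{t:onepair}, $G$ has a balanced skew partition, a contradiction.

\medskip\noindent(2) \emph{$G_2$ has no homogeneous pair.}

Suppose that $(A,B,C,D,E,F)$ is one. The vertices of $A\cup B$ have degree at least~3, so none is interior to $P$. If $p_0\in A$, then $p_1$ is complete to $A$; as $|A|\ge2$, this gives $p_2\in A$, which is impossible. By symmetry $A\cup B\subseteq X_2$, and hence the interior of $P$ lies in $E$. Replace $p_0$ by $A_1$, $p_k$ by $B_1$, and the interior of $P$ by $C_1$. This gives a homogeneous pair of $G$, a contradiction.

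\medskip\noindent(3) \emph{$\overline{G_2}$ has no 2-join.}

Suppose that it has one, with sides $X_i'=A_i'\cup B_i'\cup C_i'$, and read all adjacencies in $\overline{G_2}$. By (1) and Lemma~\ref{l:star}, this graph has no star cutset, so Lemma~\ref{l:join} applies. A vertex of $C_1'$ has at least three non-neighbors, those in $X_2'$. A vertex of $A_1'$ has a non-neighbor in $B_1'$ and is anticomplete to $B_2'\cup C_2'$. The last set has at least two vertices: a link of $X_2'$ either meets $C_2'$ or is an edge, and in that case $|B_2'|\ge2$ by Lemma~\ref{l:join}(ii). By symmetry every vertex has at least three non-neighbors. But $p_1$ has only two.
\end{proof}

\subsection{The blocks are smaller}

A block may have as many vertices as $G$, so we measure progress by
\[
\rho(H)=|E(H)|-|V(H)|.
\]

\begin{lemma}\label{l:size}
For $i=1,2$ we have $|V(G_i)|\le|V(G)|$ and $\rho(G_i)\ge1$. Moreover $\rho(G_1)+\rho(G_2)\le\rho(G)$.
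\end{lemma}

\begin{proof}
For the first inequality we show that $|X_1|\ge k+1$. Let $Q$ be a link of $X_1$. If its length is at least~3, then it is at least $k$. If its length is~1, then $k=3$, and $|A_1|,|B_1|\ge2$ by Lemma~\ref{l:join}(ii). So let $Q=uvu'$ with $u\in A_1$. Since the 2-join is non-path, $X_1$ has a vertex $z$ outside $Q$, and we must show that $z$ is not the only one. Suppose that it is. If $z\in C_1$, then $V(Q)$ is a star cutset. Otherwise we may assume that $z\in A_1$. Then $B_1=\{u'\}$, so $z$ is not adjacent to $u'$ by Lemma~\ref{l:join}(ii), and $A_2\cup\{u,v\}$ is a star cutset. Both cases are impossible.

By Lemmas~\ref{l:class} and~\ref{l:star}, $G_i$ has no star cutset, so it is 2-connected. It is not a cycle, because $X_i$ is not a link. Hence $\rho(G_i)\ge1$.

Finally, $\rho(G_i)=\rho(G[X_i])+|A_i|+|B_i|-1$, and therefore
\[
\rho(G)-\rho(G_1)-\rho(G_2)=(|A_1|-1)(|A_2|-1)+(|B_1|-1)(|B_2|-1)\ge0.\qedhere
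\]
\end{proof}

\section{Marker weights for cliques}\label{s:clique}

From now on the vertices carry non-negative weights $w$. We write $\omega$ and $\alpha$ for the maximum weight of a clique and of a stable set, and such sets are called \emph{optimal}. For $U\subseteq V(G)$, the notation $\omega(U)$ or $\alpha(U)$ refers to $G[U]$. In $G_2$, the vertices of $X_2$ keep their weights.

\begin{lemma}\label{l:clique}
Give $p_0$ weight $\omega(A_1)$, give $p_k$ weight $\omega(B_1)$, and give the interior of $P$ weight~$0$. Then $\omega(G)=\max\{\omega(X_1),\omega(G_2)\}$. An optimal clique of $G$ is obtained in linear time from optimal cliques of $G[A_1]$, $G[B_1]$, $G[X_1]$ and $G_2$.
\end{lemma}

\begin{proof}
A clique of $G$ lies in $X_1$, $X_2$, $A_1\cup A_2$ or $B_1\cup B_2$. In the last three cases its weight is at most $\omega(G_2)$. Conversely, take a clique of $G_2$, delete any interior vertices of $P$, and replace $p_0$ or $p_k$, if present, by an optimal clique of $G[A_1]$ or $G[B_1]$. The result is a clique of $G$ of the same weight.
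\end{proof}

\section{Marker weights for stable sets}\label{s:stable}

Put
\[
a=\alpha(A_1\cup C_1),\qquad b=\alpha(B_1\cup C_1),\qquad c=\alpha(C_1),\qquad d=\alpha(X_1).
\]
Both $a$ and $b$ lie between $c$ and $d$.

\begin{lemma}\label{l:ineq}
If the links of $X_1$ are odd, then $a+b\ge c+d$. If they are even, then $a+b\le c+d$.
\end{lemma}

\begin{proof}
In the odd case, take stable sets $S\subseteq X_1$ and $T\subseteq C_1$ of weights $d$ and $c$. In the even case, take stable sets $S\subseteq A_1\cup C_1$ and $T\subseteq B_1\cup C_1$ of weights $a$ and $b$. A link inside $S\triangle T$ would alternate between $S$ and $T$. It would have both ends in $S$ in the odd case, and one end in each set in the even case, so its parity would be wrong. Hence no component of $G[S\triangle T]$ meets both $A_1$ and $B_1$.

Exchange $S$ and $T$ on the components that meet $B_1$. This gives stable sets $S',T'$ with the same total weight. As $S\cap T\subseteq C_1$, every vertex of $(S\cup T)\cap B_1$ has changed sets, and no vertex of $A_1$ has. In the odd case $S'\subseteq A_1\cup C_1$ and $T'\subseteq B_1\cup C_1$, so $d+c\le a+b$. In the even case $T'\subseteq C_1$, so $a+b\le d+c$.
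\end{proof}

Give $p_0$ weight $x$, give $p_k$ weight $y$, and give each interior vertex of $P$ weight $t$, where
\[
\begin{array}{llll}
x=a-c,\quad & y=b-c,\quad & t=a+b-c-d\qquad & \text{if } k=3,\\
x=d-b, & y=d-a, & t=c+d-a-b & \text{if } k=4.
\end{array}
\]
By Lemma~\ref{l:ineq}, $t\ge0$. Also $x,y\ge t$, because $(x-t,y-t)$ equals $(d-b,d-a)$ when $k=3$ and $(a-c,b-c)$ when $k=4$.

\begin{lemma}\label{l:stable}
With these weights, $\alpha(G_2)=\alpha(G)+\delta$, where $\delta=(k-2)t-c$. An optimal stable set of $G$ is obtained in linear time from an optimal stable set of $G_2$ and four stable sets that attain $a,b,c,d$.
\end{lemma}

\begin{proof}
Since $x,y\ge t\ge0$, the values of $\alpha$ on four subpaths of $P$ are as in the first two rows below. Substituting for $x,y,t$ gives the third row in both cases.
\[
\begin{array}{c|cccc}
 & P\sm\{p_0,p_k\} & P\sm p_k & P\sm p_0 & P\\ \hline
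k=3 & t & x+t & y+t & x+y\\
k=4 & 2t & x+t & y+t & x+y+t\\ \hline
 & c+\delta & a+\delta & b+\delta & d+\delta
\end{array}
\]
Let $S\subseteq X_2$ be stable. According as $S$ meets both $A_2$ and $B_2$, only $B_2$, only $A_2$, or neither, the vertices of $X_1$ with no neighbor in $S$ form the set $C_1$, $A_1\cup C_1$, $B_1\cup C_1$ or $X_1$. The vertices of $P$ with no neighbor in $S$ form the corresponding subpath in the table. So the best extension of $S$ into $P$ weighs exactly $\delta$ more than its best extension into $X_1$.

This proves the equality. It also shows that if $S$ is the intersection of $X_2$ with an optimal stable set of $G_2$, then adding to $S$ the appropriate one of the four given sets yields an optimal stable set of $G$.
\end{proof}

\section{Basic graphs}\label{s:basic}

Weights in the algorithms are integers, and running times count arithmetic operations at unit cost. We use three classical facts. An optimal stable set of a bipartite graph can be found in time $O(n^3)$, and so can a maximum weighted matching of any graph~\cite{S}. In time $O(n^2)$ one can decide whether a graph is a line graph and, if so, find a root graph~\cite{Lehot}.

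\begin{lemma}\label{l:basic}
There is an algorithm with these properties.
\begin{description}
\item[Input:] A weighted graph $G$.
\item[Output:] An optimal clique and an optimal stable set if $G$ is basic, and otherwise a report that it is not.
\item[Running time:] $O(n^4)$.
\end{description}
\end{lemma}

\begin{proof}
Test (B1)--(B3) in $G$ and in $\overline G$, trying all sets of at most two vertices for (B2) and all $\theta\le n$ for (B3). Complementation exchanges the two problems, so assume that $G$ itself passes a test.

In case (B1), cliques have at most two vertices, and stable sets are covered by the first fact above.

In case (B2), try each of the at most four ways in which the solution can meet the deleted vertices. What remains is the same problem in an induced subgraph of a line graph. In the root graph, stable sets correspond to matchings, and cliques to stars and triangles. So time $O(n^3)$ suffices.

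In case (B3), let $U$ be the set of vertices of degree at most $\theta$, and let $W$ be the rest. There are $O(n^2)$ stable sets in $W$. Each is extended optimally in time $O(n^2)$, because $G[U]$ is a disjoint union of paths and cycles. There are $O(n)$ cliques in $U$. Each is extended optimally in time $O(n^3)$, because the complement of $G[W]$ is bipartite.
\end{proof}

\section{The algorithms}\label{s:algo}

To optimize over a subset $U$ of the vertices of a graph, we give weight~0 to the other vertices and intersect the answer with $U$. The graph itself is unchanged, so it stays in its class.

\begin{theorem}\label{t:main}
There is a combinatorial algorithm with these properties.
\begin{description}
\item[Input:] A weighted graph $G$ that is either even-hole-free with no star cutset, or Berge with no balanced skew partition, no homogeneous pair and no connected non-path 2-join in its complement.
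\item[Output:] A maximum weighted clique and a maximum weighted stable set of $G$.
\item[Running time:] $O(n^6)$.
\end{description}
\end{theorem}

\begin{proof}
Solve each of the two problems separately, as follows.
\begin{enumerate}
\item If $G$ is basic, use Lemma~\ref{l:basic} and stop.
\item Otherwise $G$ has a non-path 2-join by Lemma~\ref{l:dec}, and it is connected by Lemma~\ref{l:join}. Find such a 2-join with Theorem~\ref{t:detect}, name the sides so that $|X_1|\le|X_2|$, and build the blocks.
\item By recursive calls on $G_1$, find optimal cliques in $A_1$, $B_1$ and $X_1$, or optimal stable sets in $A_1\cup C_1$, $B_1\cup C_1$, $C_1$ and $X_1$.
\item Weight the marker path of $G_2$, make one recursive call on $G_2$, and recover the answer for $G$ by Lemma~\ref{l:clique} or~\ref{l:stable}.
\end{enumerate}
By Lemma~\ref{l:class}, all calls are on graphs in $\cB\cup\cE$. By Lemma~\ref{l:size}, $1\le\rho(G_i)<\rho(G)$, so the recursion ends, and the answer is correct by induction.

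Let $T(G)$ be the largest running time over all weightings of $G$. Apart from its recursive calls, the algorithm takes time at most $\kappa n^4/2$ for some constant $\kappa$. Blocks never have more vertices than $G$, so $T(G)$ is bounded for $n\le60$, and we choose $\kappa$ to exceed that bound as well. We show by induction on $\rho$ that
\[
T(G)\le\kappa\, n^4\max\{\rho(G),1\}.
\]
We may assume that $n>60$ and that $G$ is not basic. Then $G_1$ has at most $n/2+5\le7n/12$ vertices, and $4(7/12)^4<1/2$. So Lemma~\ref{l:size} gives
\begin{align*}
T(G)&\le\tfrac12\kappa n^4+4T(G_1)+T(G_2)\\
&\le\kappa n^4\bigl(\tfrac12+\tfrac12\rho(G_1)+\rho(G_2)\bigr)\le\kappa n^4\rho(G).
\end{align*}
Since $\rho(G)\le n^2$, the running time is $O(n^6)$.

Each marker weight is at most $w(X_1)$, so the total weight grows by a factor of at most~5 at each level of the recursion. There are at most $m$ levels, so all numbers have polynomial size.
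\end{proof}

For coloring we use the reduction of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}; see also~\cite{KS,S}. As usually presented, it makes $O(n^2)$ calls to the clique and stable set algorithms, whereas~\cite{TV} invokes a linear number. The proof below obtains a linear number by keeping the list of cliques from one color to the next.

\begin{theorem}\label{t:color}
There is a combinatorial algorithm that, given $G\in\cB$, finds optimal colorings of $G$ and of $\overline G$ in time $O(n^7)$.
\end{theorem}

\begin{proof}
Let $H$ be $G$ or $\overline G$, so $H$ is perfect. Theorem~\ref{t:main} finds optimal cliques and stable sets in any weighted induced subgraph of $H$. We maintain the set $U$ of uncolored vertices, the size $q$ of a largest clique of $H[U]$, and a list $\cK$ of cliques of size $q$ in $H[U]$. Initially $U=V(H)$ and $\cK$ is empty. While $U\neq\emptyset$, we perform the following round.

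Weight each vertex of $U$ by the number of members of $\cK$ containing it, and find an optimal stable set $S$ of $H[U]$. The weight of a stable set is the number of members that it meets, and a color class of a $q$-coloring of $H[U]$ meets them all. So $S$ meets each member, in exactly one vertex. Now find a largest clique $K$ of $H[U\sm S]$. If $|K|=q$, add $K$ to $\cK$. Otherwise $|K|=q-1$. In that case give $S$ a new color, delete $S$ from $U$ and from every member of $\cK$, and decrease $q$ by one.

Each new color lowers $q$ by one, so the final coloring is optimal and at most $n$ rounds use a new color. To count the other rounds, let $r$ be the rank of the incidence matrix of $\cK$, with columns indexed by $U$. Adding $K$ raises $r$, because the linear form
\[
z\longmapsto\sum_{v\in U}z_v-q\sum_{v\in S}z_v
\]
vanishes on the old rows and not on the new one. Deleting $S$ removes $|S|$ columns, so it lowers $r$ by at most $|S|$. The total decrease of $r$ is thus at most $n$, and $r$ always lies between $0$ and $|U|$. Hence $r+|V(H)\sm U|$ never decreases, never exceeds $n$, and increases whenever a clique is added. So at most $n$ cliques are added. There are at most $2n$ rounds, each taking time $O(n^6)$.
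\end{proof}

\end{document}
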